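# A short proof that the generalized Scarf complex of a lattice ideal is indispensable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charalambous and Thoma proved that the generalized algebraic Scarf complex of a lattice ideal occurs, basis element by basis element, in every simple minimal free resolution. We give a short proof. We place the resolution inside the Taylor resolution, where its elements become simplicial chains. The theorem then follows by counting vertices and using the fact that, up to scalars, an $i$-simplex has only one $(i-1)$-cycle.

## 1. The theorem

Let $k$ be any field and let $L\subseteq\mathbb Z^n$ be a lattice with $L\cap\mathbb N^n=\{0\}$. Grade $R=k[x_1,\dots,x_n]$ by $\mathbb Z^n/L$, and put $\mathfrak m=(x_1,\dots,x_n)$. The word "degree" alone refers to this grading.

A *fiber* is the set of all monomials of one degree. For example, $\{1\}$ is a fiber. The lattice ideal $I_L$ is the $k$-span of the differences of monomials of equal degree.

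**The complex.** A *simplex* is a nonempty finite subset $D$ of a fiber. Write $[D]=\{m/\gcd D: m\in D\}$. A simplex $C$ is *basic* if:

- **(B1)** $\gcd C=1$, and for each $m\in C$ some variable divides every member of $C\setminus\{m\}$;
- **(B2)** every monomial of its fiber that shares a variable with a member of $C$ belongs to $C$;
- **(B3)** if $|C|\le 2$, then $C$ is a whole fiber.

These are the basic fiber components of [CT, Definition 4.7]; the appendix checks that the two wordings agree. A basic simplex that is a whole fiber is a *basic fiber*.

The *generalized algebraic Scarf complex* $G$ is the free $R$-module with one generator $E_C$ for each basic $C$. This generator has the degree of the members of $C$ and homological degree $|C|-1$. For $C=\{m_0>\dots>m_i\}$ in lexicographic order, with $i\ge1$, the differential is

$$
E_C\longmapsto\sum_{j=0}^i(-1)^j\gcd(C\setminus\{m_j\})\,E_{[C\setminus\{m_j\}]}. \tag{1}
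$$

Lemma 3 below shows that this is well defined.

**Simple resolutions.** Let $(F,\phi)$ be a minimal graded free resolution of $R/I_L$, so $F_0=R$ and $\phi(F)\subseteq\mathfrak mF$. Fix a homogeneous basis of each $F_i$.

The products $uH$, with $u$ a monomial and $H$ a basis element, form a $k$-basis of $F$. The *terms* of $y\in F$ are the products $uH$ that occur in $y$ with nonzero coefficient. A *syzygy* is an element of $\ker(F_i\to F_{i-1})$ for some $i\ge1$, or an element of $I_L\subseteq F_0$.

A nonzero homogeneous syzygy is *simple* if no nonzero syzygy uses only a proper subset of its terms. The resolution, with its bases, is *simple* if $\phi(H)$ is simple for every basis element $H$ of positive homological degree.

**Theorem 1** ([CT, Theorem 5.2]). *The complex $G$ is indispensable. That is, for every simple minimal graded free resolution $F$ of $R/I_L$, there is an injective graded chain map $G\to F$ that sends the generators $E_C$ to nonzero scalar multiples of distinct basis elements of $F$.*

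## 2. Previous work and what is new

Peeva and Sturmfels [PS, Theorem 3.2] proved that every minimal resolution contains the algebraic Scarf complex, which is the part of $G$ generated by the basic fibers. Charalambous and Thoma [CT] introduced $G$ and simple resolutions, and proved Theorem 1. They develop these notions further in [CT2].

The only earlier proof of Theorem 1 that I know is the one in [CT]. It uses:

- the formula for multigraded Betti numbers in terms of simplicial homology;
- the results of [PS] on the Betti degrees of basic fibers;
- results on indispensable binomials from [CKT] and [PS], to start an induction;
- a recursively defined "monomial support" of a syzygy, with a connectedness lemma for it.

It then shows in turn that the syzygy (1) is simple, that it is a minimal generator, and that it has the same terms as the boundary of a basis element.

**What is new here is the proof.** It needs none of the four inputs above, and it does not have to show first that (1) is simple or a minimal generator. It quotes only two textbook facts:

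1. A full simplex has zero reduced homology.
2. Between two graded free resolutions of a module there is a graded chain map lifting the identity, and any two such maps are $R$-linearly chain homotopic. This is the comparison theorem [W, Theorem 2.2.6].

The Peeva–Sturmfels containment and the strong indispensability theorem [CT, Theorem 5.4] come out of the same argument (Section 4).

Several ingredients are due to others. The Taylor resolution of a lattice ideal is from Bayer and Sturmfels [BS, Proposition 3.10], and [CT] observes that it contains $G$. Embedding a minimal resolution in the Taylor resolution is a known way to locate the Scarf complex of a monomial ideal, where it is combined with a Betti number formula; see [P, Proposition 59.2] and [M, Section 5]. Lemma 3 is a case of [CT, Lemma 4.10]. The idea that a simple syzygy cannot straddle two components of a fiber is from [CT, Lemma 3.3]. Everything we use from these sources is proved below.

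## 3. The proof

### The Taylor resolution

Let $T$ be the $k$-vector space with a basis vector $E_D$ for every simplex $D$, graded in the same way as $G$. Let a monomial $u$ act by $uE_D=E_{uD}$. Give $T$ the simplicial boundary

$$
\partial E_D=\sum_{j=0}^i(-1)^jE_{D\setminus\{m_j\}}\qquad\text{for } D=\{m_0>\dots>m_i\},\ i\ge1,
$$

with $\partial=0$ on $T_0$. This map is $R$-linear, because multiplication by $u$ preserves lexicographic order.

Every simplex is uniquely a monomial times a simplex with gcd $1$. So $T$ is a free $R$-module on the $E_D$ with $\gcd D=1$. Identify $T_0$ with $R$ by $E_{\{m\}}=m$; then $\partial T_1=I_L$. In each degree, $T$ is the chain complex of the full simplex on a fiber. Hence $T$ is a free resolution of $R/I_L$.

**Lemma 2.** *Every minimal graded free resolution $F$ of $R/I_L$ embeds in $T$ as a graded subcomplex, with $F_0=T_0$.*

*Proof.* Take comparison maps $\alpha\colon F\to T$ and $\beta\colon T\to F$. Both are the identity on $F_0=R=T_0$. The map $\gamma=\mathrm{id}-\beta\alpha$ equals $\phi s+s\phi$ for some $R$-linear $s$, so $\gamma(F)\subseteq\mathfrak mF$. If $\alpha(y)=0$, then $y=\gamma^r(y)\in\mathfrak m^rF$ for every $r$, so $y=0$. ∎

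**Lemma 3.** *If $C$ is basic, $|C|\ge2$ and $m\in C$, then $[C\setminus\{m\}]$ is a basic fiber.*

*Proof.* Put $D=C\setminus\{m\}$ and $g=\gcd D$. By (B1), $g\ne1$ and $g\nmid m$. If a monomial $w$ lies in the fiber containing $[D]$, then $gw\in C$ by (B2). Since $gw\ne m$, we get $w\in[D]$. So $[D]$ is a whole fiber, and it has gcd $1$.

For $m'\in D$, take a variable dividing every member of $C\setminus\{m'\}$. It does not divide $m'$, so it does not divide $g$. It therefore divides every member of $[D]$ other than $m'/g$. ∎

Since $E_D=\gcd(D)E_{[D]}$, the right side of (1) is $\partial E_C$. By Lemma 3, $G$ is a subcomplex of $T$.

### Proof of Theorem 1

By Lemma 2, regard $F$, with its given bases, as a subcomplex of $T$. For $z\in T$, let the *vertex set* $V(z)$ be the union of the simplices $D$ such that $E_D$ occurs in $z$. Clearly $V(\partial z)\subseteq V(z)$, and a nonzero element of $T_i$ has at least $i+1$ vertices.

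We use one observation.

> **(†)** Let $C$ be basic, and let $uH$ be a term of the same degree with $u\ne1$. If $V(uH)$ meets $C$, then $V(uH)\subsetneq C$.

Indeed, $u$ divides every vertex of $uH$. So (B2) gives the inclusion, and it is strict because $\gcd C=1$.

**Claim.** *For each basic $C$ with $|C|=i+1$, some nonzero scalar multiple $H_C$ of a basis element of $F_i$ has the degree of $E_C$ and satisfies $\partial H_C=\partial E_C$. If $C$ is a fiber, then $H_C=E_C$.*

We induct on $i$. If $i=0$, then $C=\{1\}$, and we take $H_C=1$. Now let $i\ge1$, and let $b$ be the degree of $E_C$.

*Step 1: find the basis element.* By Lemma 3 and induction, $\partial E_C$ lies in $F_{i-1}$. It is a syzygy, so $\partial E_C=\partial y$ for some $y\in F_i$ of degree $b$.

Since $V(\partial y)=C$, there is a term $uH$ of $y$ such that $V(\partial(uH))$ meets $C$. Then $V(uH)$ meets $C$ and has at least $i+1=|C|$ elements. So (†) forces $u=1$. Thus $H$ is a basis element of $F_i$ of degree $b$, and $V(\partial H)$ meets $C$.

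*Step 2: suppose $C$ is a fiber.* Then $E_C$ spans the degree $b$ part of $T_i$. So $H$ is a nonzero scalar multiple of $E_C$, and we take $H_C=E_C$.

*Step 3: suppose $C$ is not a fiber.* Then $i\ge2$ by (B3). Write $\partial H=z+z'$, where $z$ collects the terms whose vertex sets meet $C$ and $z'$ collects the others. By Step 1, $z\ne0$.

Since $\partial H\in\mathfrak mF$, observation (†) applies to each of its terms. Hence $V(z)\subseteq C$, while $V(z')$ is disjoint from $C$. The chains $\partial z$ and $-\partial z'$ in $T_{i-2}$ are equal and have disjoint vertex sets, so both vanish. Thus $z$ is a nonzero syzygy, and the simplicity of $\partial H$ gives $\partial H=z$.

So $\partial H$ is a nonzero $(i-1)$-cycle of the full simplex on $C$. That simplex is acyclic, and its only $i$-dimensional face is $C$. Therefore $\partial H=c\,\partial E_C$ for some nonzero $c\in k$. Taking $H_C=H/c$ proves the Claim.

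Now define the graded $R$-linear map $\iota\colon G\to F$ by $\iota(E_C)=H_C$. It fixes the generators indexed by basic fibers, so by Lemma 3,

$$
\iota(\partial E_C)=\partial E_C=\partial\,\iota(E_C).
$$

Thus $\iota$ is a chain map. For $|C|\ge2$ we recover $C$ as $V(\partial H_C)$, so distinct $C$ give distinct basis elements. In particular, $\iota$ is injective. ∎

## 4. Resolutions that are not simple

Simplicity cannot be dropped from Theorem 1 [CT, Example 6.5]. We used it only in Step 3, however, and the rest of the argument gives the containment statements for arbitrary minimal resolutions.

**Corollary 4.** *Let $F$ be any minimal graded free resolution of $R/I_L$, with any homogeneous bases. There is an injective graded chain map $\iota\colon G\to F$ that sends the $E_C$ to part of some homogeneous basis of $F$. Moreover, if $C$ has degree $b$ and $|C|=i+1$, then $\iota(E_C)$ is a scalar multiple of one of the given basis elements in each of these cases:*

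*(a) $C$ is a basic fiber;*

*(b) $F_i$ has exactly one basis element of degree $b$, and none of degree $b-\deg u$ for any monomial $u\ne1$.*

Case (a) is the Peeva–Sturmfels containment. Case (b), which says that $b$ is a minimal $i$-Betti degree with $\beta_{i,b}=1$, is [CT, Theorem 5.4].

*Proof.* Embed $F$ in $T$. For basic fibers, the induction above uses only Steps 1 and 2, so the Claim still holds for them. As in Step 1, each basic $C$ then has a homogeneous $y_C\in F_{|C|-1}$ with $\partial y_C=\partial E_C$, and we take $y_C=E_C$ when $C$ is a fiber. As before, $\iota(E_C)=y_C$ defines a graded chain map. It satisfies (a). It also satisfies (b), since in that case one basis element spans the degree $b$ part of $F_i$.

By the graded Nakayama lemma, it remains to show that the $y_C$ are linearly independent modulo $\mathfrak mF$. This is clear in homological degree $0$. Suppose $w=\sum c_Cy_C\in\mathfrak mF$, where $c_C\in k$ and the sum runs over the basic simplices of one degree and one size $i+1\ge2$. These simplices are pairwise disjoint, since each is the whole fiber or a connected component of it (see the appendix).

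Every term $uH$ of $w$ has $u\ne1$ and at least $i+1$ vertices. By (†), $V(w)$ misses every $C$ in the sum. But $\partial w=\sum c_C\,\partial E_C$, so $V(\partial w)$ contains every $C$ with $c_C\ne0$. Since $V(\partial w)\subseteq V(w)$, all $c_C$ vanish. ∎

## Appendix: agreement of the definitions

Join two monomials of a fiber when they share a variable. In [CT, Definition 4.7], a subset $C$ of a fiber is a basic component if:

1. $C=\{x^{\max J-a}:a\in J\}$ for a finite $J\subset L$, where $\max$ is taken coordinatewise;
2. $\gcd(C\setminus\{m\})\ne1$ for all $m\in C$;
3. $C$ is a connected component of the fiber whenever the fiber has more than two elements.

Condition 1 implies $\gcd C=1$, because each coordinate maximum is attained. Conversely, if $\gcd C=1$ and $x^e\in C$, then $J=\{e-v:x^v\in C\}$ has $\max J=e$ and satisfies condition 1. So conditions 1 and 2 together are (B1).

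Now assume (B1). If $|C|\ge3$, any two members of $C$ share a variable, so condition 3 is (B2). If $|C|=2$, its members are coprime and $C$ is not connected, so condition 3 says that $C$ is the whole fiber. If $|C|=1$, then $C$ is the fiber $\{1\}$. Thus condition 3 is equivalent to (B2) and (B3) together.

## References

[BS] D. Bayer and B. Sturmfels, *Cellular resolutions of monomial modules*, J. Reine Angew. Math. 502 (1998), 123–140.

[CKT] H. Charalambous, A. Katsabekis and A. Thoma, *Minimal systems of binomial generators and the indispensable complex of a toric ideal*, Proc. Amer. Math. Soc. 135 (2007), 3443–3451.

[CT] H. Charalambous and A. Thoma, *On the generalized Scarf complex of lattice ideals*, J. Algebra 323 (2010), 1197–1211; arXiv:0901.1208. Numbering follows the arXiv version.

[CT2] H. Charalambous and A. Thoma, *On simple $\mathcal A$-multigraded minimal resolutions*, arXiv:0901.1196.

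[M] J. Mermin, *Three simplicial resolutions*, arXiv:1102.5062.

[P] I. Peeva, *Graded Syzygies*, Springer, 2011.

[PS] I. Peeva and B. Sturmfels, *Generic lattice ideals*, J. Amer. Math. Soc. 11 (1998), 363–373.

[W] C. A. Weibel, *An Introduction to Homological Algebra*, Cambridge University Press, 1994.
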